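# Square-root and logarithmic singularities in mixed Dirichlet-Neumann problems on smooth domains

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper examines solutions of the Helmholtz equation near a point of a smooth planar boundary at which a Dirichlet condition meets a Neumann condition. A theorem of Akhmetgaliyev and Bruno asserts that such solutions can be expanded to every order in powers of $z^{1/2}$ and $\bar z^{1/2}$, without logarithms. **That theorem is false as stated, and so it cannot be proved at full strength.** The first Zaremba eigenfunction of a disc, for example, contains a nonzero multiple of $\operatorname{Im}(z^{7/2}\log z)$. We give instead a short proof of the asserted expansion in every case in which it is true, and we compute the first logarithmic term in every other case. The same is done for the associated single-layer density. The expansions hold for all smooth data and to all orders exactly when the wavenumber is zero or the curvature vanishes to infinite order at the junction. The argument rests on sine series and one explicit particular solution.

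## 1 Introduction

This paper concerns the singularities of solutions of the Zaremba problem

$$
\Delta u+k^2u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\Gamma_D,\qquad \partial_\nu u=g\ \text{ on }\Gamma_N, \tag{1.1}
$$

where $\Omega$ is a planar domain whose smooth boundary $\Gamma$ is divided into Dirichlet and Neumann arcs, and where $f$ and $g$ are smooth. Let $z$ be a complex coordinate centered at a Dirichlet-Neumann junction $y^0$. The main theoretical result of Akhmetgaliyev and Bruno [1, Th. 4.2] states that for every integer $N$ there is a polynomial $P$ such that

$$
u=P(z^{1/2},\bar z^{1/2})+o(|z|^N). \tag{1.2}
$$

A companion result [1, Th. 4.3] states that on each side of $y^0$ the single-layer density $\psi$ of $u$ satisfies

$$
\psi=d^{-1/2}Q(d^{1/2})+o(d^{N-1}), \tag{1.3}
$$

where $d$ is the distance to $y^0$ and the polynomial $Q$ depends on $N$ and on the side.

It is shown below that both statements are true for $N\le 3$, but that both can fail for $N=4$ whenever $k\neq0$ and the curvature at $y^0$ is nonzero. Theorems 4.1 and 4.2 determine, for each individual solution, exactly which values of $N$ are admissible. The argument in [1] relies on a Zaremba Green function, on Wigley's lemmas about logarithmic integrals, and on boundary regularity of conformal maps. The present proofs need none of these, and they do not assume that any asymptotic expansion exists.

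Earlier work on expansions of this kind includes contributions by Wigley [10] (1964: expansions with logarithms for mixed problems, obtained by conformal flattening and bootstrapping); Kondrat'ev [7] (1967: general theory of conical points, in which logarithms result from resonance with angular eigenvalues); Ting [9] (1985: logarithms caused by curvature in elastic wedges); and Costabel, Dauge and Duduchava [3] (2003: absence of logarithms for cracks that carry the same condition on both faces). More recently Fall, Felli, Ferrero and Niang [4] obtained the leading term at a Zaremba junction for homogeneous boundary conditions, as well as an example with a logarithmic leading term on a boundary of class $C^1$. The flatten-and-bootstrap plan followed here is that of [10] and [1], and Lemma 4.4 is an elementary instance of Kondrat'ev's method. The failure of (1.2) and (1.3) on smooth curves, the exact criterion for their validity and the logarithmic coefficients appear to be new.

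Section 2 fixes notation and states two textbook facts, and Section 3 recalls the integral equations. Section 4 states and proves the two theorems. Counterexamples to (1.2) and (1.3) are given in Section 5 and concluding comments in Section 6. Appendix A locates the incorrect step in [1].

## 2 Preliminaries

As in [1], $\Omega$ is either a bounded simply connected domain with smooth (that is, $C^\infty$) boundary, or the exterior of such a domain. We take $k\ge0$, and $\nu$ denotes the unit normal pointing out of $\Omega$. The data $f$ and $g$ are smooth up to the endpoints of their arcs. Solutions are weak solutions, of class $H^1$ on bounded parts of $\Omega$. The arguments in Section 4 use these hypotheses only in a neighborhood of $y^0$.

Rotations and reflections preserve the form of (1.2) and (1.3). We may therefore assume that near $y^0=0$ the boundary has an arclength parametrization $z=\gamma(s)$ with

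$$
\gamma(0)=0,\qquad \gamma'(s)=e^{i\phi(s)},\qquad \phi(0)=0,
$$

that $\Omega$ lies to its left, and that $s>0$ on $\Gamma_D$ and $s<0$ on $\Gamma_N$. Powers and logarithms of $z$ are taken with $-\pi/2<\arg z<3\pi/2$.

If $k=0$, or if the curvature $\phi'$ vanishes to infinite order at $s=0$, we set $m=\infty$. Otherwise we define the integer $m\ge1$ and the number $b\ne0$ by

$$
k^2\phi(s)=b\,s^m+O(s^{m+1}). \tag{2.1}
$$

Most of the work takes place in the variable $\xi=\xi_1+i\xi_2=re^{i\theta}$, on a small half-disc $D_A=\{0<r\le A,\ 0\le\theta\le\pi\}$. The line $\xi_2=0$ is called the axis. Two sets of homogeneous boundary conditions are used:

$$
\text{(Z)}\quad V|_{\theta=0}=0,\ \ \partial_\theta V|_{\theta=\pi}=0;\qquad\qquad \text{(D)}\quad V|_{\theta=0}=V|_{\theta=\pi}=0 .
$$

We write $V\in\mathcal O^a$ if $V$ is smooth on some $D_A$ and $\partial^\alpha V=O(r^{a-|\alpha|})$ as $r\to0$ for every multi-index $\alpha$, and we set $\mathcal O^\infty=\bigcap_a\mathcal O^a$. Clearly $\mathcal O^a\cdot\mathcal O^{a'}\subset\mathcal O^{a+a'}$. The space of polynomials in $\xi^{1/2}$ and $\bar\xi^{1/2}$ is denoted by $\mathcal P$. By Taylor's theorem, a function which is smooth near the origin belongs to $\mathcal P+\mathcal O^a$ for every $a$.

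We rely on the following two facts.

1. **Borel's lemma** [6, Th. 1.2.6]. Given smooth functions $a_0,a_1,\dots$ on an interval around $0$, there is a smooth function $S$ near the origin with $\partial_2^jS(\xi_1,0)=a_j(\xi_1)$ for all $j$.

2. **Elliptic regularity away from junctions** ([8, Ch. 4], together with the Caccioppoli and Sobolev inequalities). Let $R=\{1/2<r<2,\ 0<\theta<\pi\}$. Let $L=\operatorname{div}(\mathcal M\nabla)+q$ have smooth coefficients on $\overline R$, with $\mathcal M$ symmetric and positive definite. Suppose that $V\in H^1(R)$, that $LV$ is smooth on $\overline R$, and that $V$ satisfies a homogeneous Dirichlet or conormal condition on each straight side. Then $V$ is smooth up to the open straight sides, and
$$
\max_{r=1}|\partial^\alpha V|\le C_\alpha\big(\|V\|_{L^2(R)}+\|LV\|_{C^{|\alpha|}(\overline R)}\big). \tag{2.2}
$$
The constant depends only on $\alpha$, the ellipticity constant, and bounds for finitely many derivatives of the coefficients.

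**Lemma 2.1.** *Let $L=\operatorname{div}(\mathcal M\nabla)+q$ have smooth coefficients near the origin, with $\mathcal M$ symmetric and equal to $I$ on the axis. Let $V$ be of class $H^1$ in $D_A$ away from the origin, let it satisfy (Z) or (D) weakly, and let $LV\in\mathcal O^{a-2}$. Then $V\in\mathcal O^a$ in each of the following cases:*

*(i) $V=O(r^a)$;*

*(ii) $a=-1/4$ and $V\in H^1(D_A)$.*

*Proof.* Put $V_\rho(\xi)=V(\rho\xi)$. In both cases $\|V_\rho\|_{L^2(R)}=O(\rho^a)$. In case (ii) this holds because $H^1\subset L^8$ and $\|V_\rho\|_{L^8(R)}\le\rho^{-1/4}\|V\|_{L^8(D_A)}$. The rescaled operators are uniformly elliptic, with coefficients bounded in every $C^j(\overline R)$. The rescaled right-hand sides $\rho^2(LV)(\rho\xi)$ are $O(\rho^a)$ in every $C^j(\overline R)$. The result follows from (2.2). ∎

## 3 Boundary integral equation formulation

Let $G_k(x)=\frac i4H_0^{(1)}(k|x|)$ for $k>0$, and let $G_0(x)=-\frac1{2\pi}\log|x|$. For $\psi\in H^{-1/2}(\Gamma)$, the potential

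$$
u(x)=\int_\Gamma G_k(x-y)\psi(y)\,ds_y \tag{3.1}
$$

solves (1.1) precisely when

$$
\int_\Gamma G_k(x-y)\psi(y)\,ds_y=f\ \text{ on }\Gamma_D,\qquad \frac\psi2+\int_\Gamma\partial_{\nu_x}G_k(x-y)\psi(y)\,ds_y=g\ \text{ on }\Gamma_N. \tag{3.2}
$$

This is the system considered in [1], written with our choice of normal. We need only the standard properties of (3.1), for which see [8, Ch. 6]. The potential belongs to $H^1_{\rm loc}(\mathbb R^2)$, it solves the Helmholtz equation on both sides of $\Gamma$, and

$$
\psi=\partial_\nu\big(u|_\Omega\big)-\partial_\nu\big(u|_{\mathbb R^2\setminus\overline\Omega}\big). \tag{3.3}
$$

**Remark 3.1.** For $k>0$, every solution of (1.1) in a bounded domain has the form (3.1). To see this, extend it by the radiating exterior solution with the same trace and apply Green's formula on both sides of $\Gamma$. The same reasoning applies to radiating solutions in an exterior domain, provided $k^2$ is not a Dirichlet eigenvalue of the complement; cf. [1, Sec. 3].

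## 4 Singularities of the solutions of equations (1.1) and (3.2)

The following two theorems are the sharp forms of (1.2) and (1.3).

**Theorem 4.1.** *Let $u$ solve (1.1). If $u$ is smooth up to the boundary near $y^0$, set $\mu=\infty$. Otherwise there are unique numbers $\mu\in\{\frac12,\frac32,\dots\}$ and $c\ne0$ such that, for some polynomial $p$,*

$$
u=p(z,\bar z)+c\operatorname{Im}z^\mu+o(|z|^\mu). \tag{4.1}
$$

*Put $\sigma=\mu+m+2$. Then an expansion (1.2) holds if and only if $N<\sigma$. If $\sigma$ is finite, there is a polynomial $P$ such that*

$$
u=P(z^{1/2},\bar z^{1/2})+\tau bc\,\operatorname{Im}(z^\sigma\log z)+o(|z|^{\sigma+1/2}),\qquad \tau=\frac{m}{2\pi(\mu+1)\sigma(\sigma-1)}. \tag{4.2}
$$

**Theorem 4.2.** *Let $\psi\in H^{-1/2}(\Gamma)$ solve (3.2), and let $\sigma$, $\tau$ and $c$ be the numbers which Theorem 4.1 associates with its potential. Then expansions (1.3) hold on both sides of $y^0$ if and only if $N<\sigma$. If $\sigma$ is finite, there are polynomials $Q_D$ and $Q_N$ such that*

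$$
\begin{aligned}
\psi&=d^{-1/2}Q_D(d^{1/2})-2\sigma\tau bc\;d^{\sigma-1}\log d+o(d^{\sigma-1/2})&&\text{on }\Gamma_D,\\
\psi&=d^{-1/2}Q_N(d^{1/2})+o(d^{\sigma-1/2})&&\text{on }\Gamma_N.
\end{aligned} \tag{4.3}
$$

Since $\sigma\ge7/2$, the expansions (1.2) and (1.3) always hold for $N\le3$. They hold for all $N$ when $m=\infty$, and in particular for the Laplace equation and for boundaries that are straight near $y^0$. The theorems are proved in Sections 4.2 and 4.3, using the change of variables introduced in Section 4.1.

### 4.1 Almost conformal mapping

It suffices to use a map which is conformal to infinite order along the boundary. Such a map is supplied by the standard device of almost analytic extension, and it serves both sides of $\Gamma$ at once. By Borel's lemma there is a smooth function $w$ near the origin with

$$
\partial_2^jw(\xi_1,0)=i^j\gamma^{(j)}(\xi_1),\qquad j\ge0 .
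$$

On the axis we have $w=\gamma$, $\partial_1w=\gamma'$ and $\partial_2w=i\gamma'=-\nu$. Thus $z=w(\xi)$ is a local diffeomorphism which takes the upper half-plane to $\Omega$. Further, $\partial_2w-i\partial_1w$ vanishes to infinite order on the axis, and the Taylor series of $w$ at the origin is $\sum_j\gamma^{(j)}(0)\xi^j/j!$, a series in $\xi$ alone.

With $J=\det Dw$, the function $U=u\circ w$ satisfies

$$
LU:=\operatorname{div}(\mathcal M\nabla U)+KU=0,\qquad \mathcal M=J\,(Dw)^{-1}(Dw)^{-T},\qquad K=k^2J .
$$

Since the Cauchy-Riemann equations hold to infinite order on the axis, $\mathcal M-I$ and $J-|\partial_1w|^2$ vanish there to infinite order.

If $m=\infty$, it follows that $K-k^2$ vanishes to infinite order at the origin. If $m<\infty$, then (2.1) gives $\partial_1w=1+ibk^{-2}\xi^m+O(r^{m+1})$. The smooth function $K$ therefore satisfies, on both sides of the axis,

$$
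K=k^2-2b\,r^m\sin m\theta+O(r^{m+1}). \tag{4.4}
$$

The next lemma removes the Dirichlet and Neumann data simultaneously.

**Lemma 4.3.** *Given smooth functions $q(\xi)$, $F(\xi_1)$ and $G(\xi_1)$, there is a smooth function $S$ near the origin such that, on the axis, $S=F$, $\partial_2S=G$, and $(\Delta+q)S$ vanishes to infinite order.*

*Proof.* The last requirement says that $\partial_2^{j+2}S=-\partial_1^2\partial_2^jS-\partial_2^j(qS)$ on the axis for all $j\ge0$. These relations determine all the functions $\partial_2^jS(\xi_1,0)$ recursively from $F$ and $G$. Borel's lemma then provides $S$. ∎

Apply the lemma with $q=K$, taking for $F$ and $G$ smooth extensions of $f\circ\gamma$ and $-g\circ\gamma$ across $0$, and put

$$
V=U-S .
$$

Then $V\in H^1(D_A)$ satisfies (Z), and $LV=-LS\in\mathcal O^\infty$. Lemma 2.1(ii) gives $V\in\mathcal O^{-1/4}$. Consequently $\operatorname{div}((\mathcal M-I)\nabla V)\in\mathcal O^\infty$, and

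$$
(\Delta+k^2)V=(k^2-K)V+\mathcal O^\infty . \tag{4.5}
$$

### 4.2 Proof of Theorem 4.1

We use separation of variables in two settings, the second of which is needed only for the density. Each consists of a potential $q$, a set $\Sigma$ of exponents, and functions $E_\lambda$ ($\lambda\in\Sigma$) which satisfy the boundary conditions and

$$
(\Delta+q)E_\lambda\in\mathcal O^\infty,\qquad E_\lambda-r^\lambda\sin\lambda\theta\in\mathcal O^{\lambda+1},\qquad E_\lambda\in\mathcal P+\mathcal O^a\ \text{ for all }a. \tag{4.6}
$$

*Setting (Z).* Here $q=k^2$, $\Sigma=\{\frac12,\frac32,\dots\}$, and $E_\lambda$ is the Fourier-Bessel solution of the Helmholtz equation,

$$
E_\lambda=r^\lambda\sin\lambda\theta\,\sum_{j\ge0}\frac{(-k^2r^2/4)^j}{j!\,(\lambda+1)\cdots(\lambda+j)} .
$$

*Setting (D).* Here $q$ is any smooth function, $\Sigma=\{1,2,\dots\}$, and $E_\lambda$ is the smooth function given by Lemma 4.3 for $F=0$ and $G=\lambda\xi_1^{\lambda-1}$. The lowest nonzero homogeneous term in its Taylor series is harmonic and vanishes on the axis, so it is a multiple of some $\operatorname{Im}\xi^j$. The choice of $G$ forces this term to equal $\operatorname{Im}\xi^\lambda$, and (4.6) follows.

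**Lemma 4.4.** *In either setting, let $X\in\mathcal O^{-1/4}$ satisfy the boundary conditions, and let $(\Delta+q)X\in\mathcal O^{n-7/4}$ for an integer $n\ge0$. Then there are constants $c_\lambda$ such that*

$$
X-\sum_{\lambda\in\Sigma,\ \lambda\le n}c_\lambda E_\lambda\in\mathcal O^{n+1/4}.
$$

*Proof.* We use induction on $n$, writing $a=n+1/4$. We may assume that $X\in\mathcal O^{a-1}$: for $n=0$ this follows from the hypothesis, and for $n\ge1$ it holds after subtraction of the sum given by the case $n-1$. Then $\Delta X\in\mathcal O^{a-2}$.

The functions $\sin\lambda\theta$, $\lambda\in\Sigma$, form an orthogonal basis of $L^2(0,\pi)$. Let $x_\lambda(r)$ and $h_\lambda(r)$ be the coefficients of $X$ and $r^2\Delta X$ in this basis. In view of the boundary conditions, two integrations by parts show that $\partial_\theta^2X$ has coefficients $-\lambda^2x_\lambda$. Hence, for $0<r\le A$ and with constants $C$ independent of $\lambda$ and $r$,

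$$
(r\partial_r)^2x_\lambda-\lambda^2x_\lambda=h_\lambda,\qquad |h_\lambda(r)|\le Cr^a,\qquad |x_\lambda(A)|\le C\lambda^{-2}.
$$

A particular solution of this differential equation is

$$
p_\lambda(r)=\frac1{2\lambda}\left[\int_{r_\lambda}^r\Big(\frac rt\Big)^{\lambda}h_\lambda(t)\frac{dt}t-\int_0^r\Big(\frac tr\Big)^{\lambda}h_\lambda(t)\frac{dt}t\right],
$$

where $r_\lambda=0$ if $\lambda<a$ and $r_\lambda=A$ if $\lambda>a$. Since $|\lambda-a|\ge1/4$,

$$
|p_\lambda(r)|\le\frac{Cr^a}{2\lambda}\Big(\frac1{|\lambda-a|}+\frac1{\lambda+a}\Big)\le C'\lambda^{-2}r^a .
$$

The difference $x_\lambda-p_\lambda$ is a combination of $r^\lambda$ and $r^{-\lambda}$. The second of these is excluded, because $x_\lambda=O(r^{-1/4})$ and $\lambda\ge1/2$. Thus $x_\lambda=p_\lambda+c_\lambda r^\lambda$. For $\lambda>a$ we have

$$
|c_\lambda|r^\lambda=|x_\lambda(A)-p_\lambda(A)|\,(r/A)^\lambda\le C\lambda^{-2}r^a .
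$$

Summing over $\lambda$, we find that $X-\sum_{\lambda\le n}c_\lambda r^\lambda\sin\lambda\theta$ is $O(r^a)$. By Lemma 2.1(i) with $L=\Delta$, it belongs to $\mathcal O^a$.

Finally, $c_\lambda=0$ for $\lambda<a-1$, since $X\in\mathcal O^{a-1}$. For the remaining exponents, (4.6) allows us to replace $r^\lambda\sin\lambda\theta$ by $E_\lambda$ with an error in $\mathcal O^a$. ∎

The logarithm originates in the following computation.

**Lemma 4.5.** *Let $\mu\in\{\frac12,\frac32,\dots\}$, let $m\ge1$ be an integer, let $\sigma=\mu+m+2$, and let $\tau$ be as in (4.2). There is a function $Y\in\mathcal P$, homogeneous of degree $\sigma$, which satisfies (D) and*

$$
\Delta Y=2r^{\sigma-2}\sin m\theta\,\sin\mu\theta .
$$

*The function $Z=Y+\tau\operatorname{Im}(\xi^\sigma\log\xi)$ satisfies (Z) and $\Delta Z=\Delta Y$.*

*Proof.* Take $Y=Y_{\mu-m}-Y_{\mu+m}$, where

$$
Y_\beta=r^\sigma\,\frac{\cos\beta\theta-\cos\sigma\theta}{\sigma^2-\beta^2}.
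$$

Since $\Delta Y_\beta=r^{\sigma-2}\cos\beta\theta$, the Laplacian of $Y$ is as stated. For $\beta=\mu\pm m$, the numbers $\sigma+\beta$ and $\sigma-\beta$ are positive integers and $r^\sigma\cos\beta\theta=\operatorname{Re}\big(\xi^{(\sigma+\beta)/2}\bar\xi^{(\sigma-\beta)/2}\big)$. Thus $Y\in\mathcal P$. Conditions (D) hold because $\cos\beta\pi=\cos\sigma\pi=0$.

As $\sigma-\beta$ is even, we have $\sin\beta\pi=\sin\sigma\pi$, and so $\partial_\theta Y_\beta=r^\sigma\sin(\sigma\pi)/(\sigma+\beta)$ at $\theta=\pi$. It follows that

$$
\partial_\theta Y|_{\theta=\pi}=r^\sigma\sin(\sigma\pi)\Big(\frac1{2(\mu+1)}-\frac1{2(\sigma-1)}\Big)=\tau\pi\sigma\,r^\sigma\sin\sigma\pi .
$$

The harmonic function $\operatorname{Im}(\xi^\sigma\log\xi)=r^\sigma(\log r\,\sin\sigma\theta+\theta\cos\sigma\theta)$ vanishes at $\theta=0$, and its $\theta$-derivative at $\theta=\pi$ equals $-\pi\sigma r^\sigma\sin\sigma\pi$. This proves the claims about $Z$. ∎

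*Proof of Theorem 4.1.* Lemma 4.4 is used here in setting (Z).

**The leading term.** If $V\in\mathcal O^\infty$, then $V$, and hence $u$, is smooth up to the junction, so that $\mu=\infty$. Otherwise let $n\ge0$ be the least integer for which $V\notin\mathcal O^{n+1/4}$. Then $V\in\mathcal O^{n-3/4}$, and (4.5) shows that Lemma 4.4 applies with this $n$. The resulting sum cannot be zero, and it cannot contain an exponent smaller than $n-3/4$. With $\mu=n-1/2$ we thus have

$$
V=c\,r^\mu\sin\mu\theta+\mathcal O^{\mu+3/4},\qquad c\ne0. \tag{4.7}
$$

**The expansion of $V$.** If $\sigma=\infty$, one of the two factors in $(k^2-K)V$ belongs to $\mathcal O^\infty$. By (4.5), Lemma 4.4 then applies for every $n$, and

$$
V\in\mathcal P+\mathcal O^a\quad\text{for all }a. \tag{4.8}
$$

If $\sigma<\infty$, substitution of (4.4) and (4.7) into (4.5) gives

$$
(\Delta+k^2)V=2bc\,r^{\sigma-2}\sin m\theta\,\sin\mu\theta+\mathcal O^{\sigma-5/4}.
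$$

Since $Z\in\mathcal O^{\sigma-1}$, Lemma 4.5 shows that $(\Delta+k^2)(V-bcZ)\in\mathcal O^{\sigma-5/4}$. Lemma 4.4 with $n=\sigma+1/2$ now yields

$$
V\in\tau bc\,\operatorname{Im}(\xi^\sigma\log\xi)+\mathcal P+\mathcal O^{\sigma+3/4}. \tag{4.9}
$$

As $S$ is smooth, (4.8) and (4.9) also hold with $U=V+S$ in place of $V$.

**Return to the variable $z$.** The Taylor series of $w^{-1}$ is the formal inverse of that of $w$, so it is a series $z+\cdots$ in $z$ alone. For every $M$ there is therefore a polynomial $p_M$ with $p_M(0)=1$ and

$$
\xi^{1/2}=z^{1/2}p_M(z)+O(|z|^M).
$$

Thus every element of $\mathcal P$ agrees to any prescribed order with a polynomial in $z^{1/2}$ and $\bar z^{1/2}$. Moreover,

$$
\xi^\mu=z^\mu+O(|z|^{\mu+1}),\qquad \xi^\sigma\log\xi=z^\sigma\log z+O(|z|^{\sigma+3/4}).
$$

Hence (4.7) gives (4.1), equation (4.8) gives (1.2) for all $N$, and (4.9) gives (4.2). In turn, (4.2) implies (1.2) for $N<\sigma$.

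**Sharpness.** Consider the ray $z=it$, which lies in $\Omega$ for small $t>0$. On this ray $\operatorname{Im}z^\mu=\pm t^\mu/\sqrt2$. Therefore (4.1) determines $\mu$ and $c$, and it is incompatible with smoothness of $u$. On the same ray,

$$
\operatorname{Im}(z^\sigma\log z)=\pm\frac{t^\sigma\log t}{\sqrt2}+O(t^\sigma).
$$

Suppose that (1.2) held for an integer $N>\sigma$. Subtracting it from (4.2) and using $\tau bc\ne0$, we would obtain a polynomial in $t^{1/2}$ which is asymptotic to $t^\sigma\log t$ as $t\to0$. No such polynomial exists. ∎

### 4.3 Proof of Theorem 4.2

The potential (3.1) is defined on both sides of $\Gamma$. Thus $V=u\circ w-S$ is of class $H^1$ in a full neighborhood of the origin, and $LV=-LS$ on both sides of the axis. Let a tilde denote reflection, so that $\widetilde V(\xi)=V(\bar\xi)$, and put

$$
W=\widetilde V-V\quad\text{in }D_A .
$$

Then $W\in H^1(D_A)$ satisfies (D). The smooth function $S$ contributes nothing to the jump (3.3), and $\partial_\nu$ corresponds to $-\partial_2$. Therefore

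$$
\psi(\gamma(s))=\partial_2V(s,0^-)-\partial_2V(s,0^+)=-\partial_2(2V+W)(s,0^+),\qquad s\ne0. \tag{4.10}
$$

It remains to expand $W$. The reflected operator $\widetilde L$ differs from $\Delta+\widetilde K$ by terms whose coefficients lie in $\mathcal O^\infty$. We have $\widetilde L\widetilde V\in\mathcal O^\infty$, while (4.5) gives $\widetilde LV=(\widetilde K-K)V+\mathcal O^\infty$. Hence $\widetilde LW=(K-\widetilde K)V+\mathcal O^\infty$. Lemma 2.1(ii) shows that $W\in\mathcal O^{-1/4}$, and it follows that

$$
(\Delta+\widetilde K)W=(K-\widetilde K)V+\mathcal O^\infty. \tag{4.11}
$$

We apply Lemma 4.4 in setting (D) with $q=\widetilde K$. If $\sigma=\infty$, the right-hand side of (4.11) lies in $\mathcal O^\infty$. Together with (4.8), the lemma then gives $2V+W\in\mathcal P+\mathcal O^a$ for all $a$.

If $\sigma<\infty$, equations (4.4) and (4.7) show that the right-hand side of (4.11) equals $-2bc\,\Delta Y+\mathcal O^{\sigma-5/4}$. The lemma, applied to $W+2bcY$ with $n=\sigma+1/2$, gives $W\in\mathcal P+\mathcal O^{\sigma+3/4}$. By (4.9),

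$$
2V+W\in2\tau bc\,\operatorname{Im}(\xi^\sigma\log\xi)+\mathcal P+\mathcal O^{\sigma+3/4}.
$$

We now insert these expansions into (4.10). On either half-axis $\partial_2=\pm r^{-1}\partial_\theta$. This operator takes an element of $\mathcal P$ to $r^{-1/2}$ times a polynomial in $r^{1/2}$, and it takes a remainder in $\mathcal O^a$ to $O(r^{a-1})$. Further,

$$
\partial_2\operatorname{Im}(\xi^\sigma\log\xi)=
\begin{cases}
r^{\sigma-1}(\sigma\log r+1),&\theta=0,\\
\pi\sigma\sin(\sigma\pi)\,r^{\sigma-1},&\theta=\pi .
\end{cases}
$$

This proves (1.3) for all $N$ when $\sigma=\infty$, and (4.3) when $\sigma<\infty$, in both cases with $r=|s|$ in place of $d$.

The map $s\mapsto s\,|\gamma(s)/s|$ is smooth and has derivative $1$ at $0$. On each side of the junction we therefore have $r=d\,h(d)$, with $h$ smooth and $h(0)=1$. This substitution preserves the form of the expansions and the coefficient of the logarithm.

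Finally, (4.3) implies (1.3) for $N<\sigma$. It excludes (1.3) on $\Gamma_D$ for $N>\sigma$, since no function $d^{-1/2}Q(d^{1/2})$ is asymptotic to $d^{\sigma-1}\log d$. ∎

## 5 Counterexamples

To disprove (1.2) and (1.3) it suffices to find solutions with $\mu<\infty$. These are provided by a positivity argument; compare the Hopf-type lemma in [4].

**Lemma 5.1.** *If, near $y^0$, we have $f=g=0$ and $u>0$ in $\Omega$, then $\mu=1/2$.*

*Proof.* We may take $S=0$. If $\mu\ge3/2$, including the case $\mu=\infty$, then $u=O(|z|^{3/2})$. Thus $u$ and its normal derivative both vanish at $y^0$. But $u$ is positive and superharmonic, so this contradicts Hopf's boundary point lemma [5, Lemma 3.4]. ∎

**Example 5.2.** Let $\Omega$ be the unit disc, with a Dirichlet condition on one half of the circle and a Neumann condition on the other. Let $k^2>0$ be the lowest eigenvalue. The absolute value of a minimizer of the Rayleigh quotient is an eigenfunction $u$, and it is positive in $\Omega$ by the strong maximum principle. Here $\mu=1/2$ and $\phi(s)=s$, so that $m=1$, $b=k^2$ and $\sigma=7/2$. Theorems 4.1 and 4.2 and Remark 3.1 give, with $c\neq0$,

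$$
u=P(z^{1/2},\bar z^{1/2})+\frac{4k^2c}{105\pi}\operatorname{Im}(z^{7/2}\log z)+o(|z|^4),
$$

$$
\psi=d^{-1/2}Q_D(d^{1/2})-\frac{4k^2c}{15\pi}\,d^{5/2}\log d+o(d^3)\quad\text{on }\Gamma_D .
$$

Both (1.2) and (1.3) therefore fail for $N=4$.

The obstruction in this example can also be checked by a short formal calculation. The conformal map $w=i(1-e^{i\xi})$ gives $\Delta U+k^2e^{-2\xi_2}U=0$. In an expansion without logarithms, the homogeneous terms $U_\lambda$ would satisfy (Z) and

$$
\Delta U_{7/2}=-k^2U_{3/2}+2k^2\xi_2U_{1/2},\qquad U_{1/2}=c\,r^{1/2}\sin\tfrac\theta2,\qquad U_{3/2}=c'r^{3/2}\sin\tfrac{3\theta}2 .
$$

Both $\Delta U_{7/2}$ and $U_{3/2}$ are orthogonal to $\sin(7\theta/2)$ on $(0,\pi)$. The remaining term is not, since

$$
\int_0^\pi\sin\theta\,\sin\tfrac\theta2\,\sin\tfrac{7\theta}2\,d\theta=\frac1{15}.
$$

The phenomenon is not confined to eigenfunctions or to interior problems.

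**Corollary 5.3.** *For every $\Omega$, every junction $y^0$ and every $k>0$, there are smooth data for which (1.1) has a solution with $\mu=1/2$, radiating if $\Omega$ is exterior. Consequently, for $k\ge0$, the expansion (1.2) holds for all solutions with smooth data and for all $N$ if and only if $k=0$ or the curvature vanishes to infinite order at $y^0$.*

*Proof.* Let $\Omega'$ be the interior of $w(D_A)$, and let $T$ be the image of the arc $r=A$. Let $H$ be the space of real functions in $H^1(\Omega')$ that vanish on $\Gamma_D\cap\partial\Omega'$. The Poincaré inequality in $\theta$ gives $\|\eta\|_{L^2}\le CA\|\nabla\eta\|_{L^2}$ for $\eta\in H$. For small $A$ the form

$$
B(v,\eta)=\int_{\Omega'}(\nabla v\cdot\nabla\eta-k^2v\eta)
$$

is thus coercive on $H$, and there is a nonzero $v\in H$ with $B(v,\eta)=\int_T\eta\,ds$ for all $\eta\in H$.

The choice $\eta=\max(-v,0)$ gives $B(\eta,\eta)\le0$. Hence $v\ge0$, and $v>0$ in $\Omega'$ by the strong maximum principle. Since $v$ solves (1.1) near $y^0$ with zero data, Lemma 5.1 shows that its exponent is $\mu=1/2$.

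Let $\chi$ be a smooth cutoff with small support which equals $1$ near $y^0$. Then $(\Delta+k^2)(\chi v)$ vanishes near $y^0$ and is smooth on $\overline\Omega$, so it extends to a function $h\in C_c^\infty(\mathbb R^2)$. The function $u=\chi v+G_k*h$ solves (1.1) with the smooth data

$$
f=G_k*h,\qquad g=v\,\partial_\nu\chi+\partial_\nu(G_k*h),
$$

and it is radiating in the exterior case. Near $y^0$ it differs from $v$ by a smooth function, so it too has $\mu=1/2$. The last assertion now follows from Theorem 4.1. ∎

## 6 Conclusions

The logarithm-free expansions stated in [1] hold precisely for $N<\mu+m+2$. They are valid to all orders if $k=0$, if the curvature vanishes to infinite order at the junction, or if the solution is smooth there, and in no other case.

The Fourier Continuation methods of [1, 2] are motivated by smoothness of $d^{1/2}\psi$ as a function of $t=\sqrt d$. When $\sigma=7/2$, this function contains a term $t^6\log t$ on the Dirichlet side, and it is not of class $C^6$. This does not contradict the accuracies reported in those papers, but a convergence analysis of the methods must take the term into account.

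## Appendix A: The incorrect step in the earlier proof

The induction in [1] depends on Lemma 4.8 of that paper, according to which certain integral operators produce no logarithms when applied to powers. One of its assertions is that, for every $\beta>-1$, the integral

$$
\int_0^At^\beta\log|t-\xi|\,dt
$$

equals a linear combination of $\xi^{\beta+1}$ and $\bar\xi^{\beta+1}$, plus convergent power series in $\xi$ and in $\bar\xi$. For $\beta=0$ and $\xi=-x<0$, however, the integral equals

$$
(A+x)\log(A+x)-A-x\log x,
$$

which is not of that form. The induction could still succeed if all such logarithms cancelled when the terms of the representation formula in [1] are added. Example 5.2 shows that they do not.

## References

[1] Akhmetgaliyev, E., and Bruno, O. P. Regularized integral formulation of mixed Dirichlet-Neumann problems. arXiv:1508.03438 (2015); *J. Integral Equations Appl.* 29 (2017). Statements and numbering are quoted from the arXiv version.

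[2] Akhmetgaliyev, E., Bruno, O. P., and Nigam, N. A boundary integral algorithm for the Laplace Dirichlet-Neumann mixed eigenvalue problem. *J. Comput. Phys.* 298 (2015), 1–28.

[3] Costabel, M., Dauge, M., and Duduchava, R. Asymptotics without logarithmic terms for crack problems. *Comm. Partial Differential Equations* 28 (2003), 869–926.

[4] Fall, M. M., Felli, V., Ferrero, A., and Niang, A. Asymptotic expansions and unique continuation at Dirichlet-Neumann boundary junctions for planar elliptic equations. arXiv:1711.03470 (2017).

[5] Gilbarg, D., and Trudinger, N. S. *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, 1983.

[6] Hörmander, L. *The Analysis of Linear Partial Differential Operators I*, 2nd ed. Springer, 1990.

[7] Kondrat'ev, V. A. Boundary value problems for elliptic equations in domains with conical or angular points. *Trudy Moskov. Mat. Obshch.* 16 (1967), 209–292.

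[8] McLean, W. *Strongly Elliptic Systems and Boundary Integral Equations*. Cambridge University Press, 2000.

[9] Ting, T. C. T. Asymptotic solution near the apex of an elastic wedge with curved boundaries. *Quart. Appl. Math.* 42, no. 4 (1985).

[10] Wigley, N. M. Asymptotic expansions at a corner of solutions of mixed boundary value problems. *J. Math. Mech.* 13 (1964), 549–576.
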